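\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tw}{\widetilde{\omega}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\HS}{HS}
\newcommand{\Ad}{\mathrm{Ad}}

\title{\textbf{The canonical initial ideal of a Dubrovin variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The first $n$ flows of the Kadomtsev--Petviashvili hierarchy attach to an algebraic curve a variety in a weighted projective space. Agostini, \c{C}elik and Sturmfels found its canonical initial ideal for $n=3$ and smooth non-hyperelliptic curves. We determine this ideal for every $n$ and every reduced projective curve. It defines the product of the canonical model with $\PP^{n-1}$, with a universal double structure on each hyperelliptic component. For $n=2$ this double structure is a K3 carpet. We give its equations for all $n$, and we relate its Hilbert series to the Rogers--Ramanujan series. As an application we obtain an exact criterion for Dubrovin varieties to degenerate flatly.
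\end{abstract}

\section{Introduction}

Fix a reduced complex projective curve $C$ and a basis $\omega=(\omega_1,\dots,\omega_g)$ of $\Omega=H^0(C,\omega_C)$, where $g\ge1$. The curve may be reducible, and its singularities are arbitrary. Each holomorphic germ $\gamma:(\CC,0)\to C$ at a smooth point determines vectors $U_1,\dots,U_n\in\CC^g$ by
\begin{equation}\label{eq:def}
\int_0^t\gamma^*\omega\,=\,U_1t+U_2t^2+\cdots+U_nt^n+O(t^{n+1}).
\end{equation}
Let $P=\CC[U_1,\dots,U_n]$ be the polynomial ring in which the $g$ coordinates $u_{ki}$ of $U_k$ have degree $k$. The polynomials vanishing on all tuples \eqref{eq:def} form a homogeneous ideal $I=I(C)$. Its zero set in $\mathbb{WP}^{ng-1}$ is the \emph{Dubrovin variety} $\mathcal D_{C,n}$.

If $C$ is smooth, $\omega$ is normalized and $\gamma$ is the inverse of a local coordinate, then the $-kU_k$ are the frequency vectors in Krichever's solution of the KP hierarchy; see \cite{Du}. For $n=3$, the coordinates $(U,V,W)=-(U_1,2U_2,3U_3)$ identify $\mathcal D_{C,3}$ with the Dubrovin threefold of Agostini, \c{C}elik and Sturmfels \cite{ACS}.

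The \emph{order} of a monomial is its number of factors. Throughout, a subscript $d$ on a graded object refers to order. The \emph{canonical initial ideal} $\ini(I)$ is spanned by the lowest order parts of the elements of $I$. Equivalently, it is the initial ideal for the weights $k-1$ on $U_k$, as in \cite{ACS}. Let $X\subset\PP^{g-1}$ be the canonical model of $C$, with its reduced structure, and put
\begin{equation}\label{eq:J}
J\,=\,\mathrm{Pol}(I_X)+\wedge_2(U_1\cdots U_n).
\end{equation}
The first summand is generated by the coefficients of $h(t_1U_1+\cdots+t_nU_n)$ for $h\in I_X$, and the second by the $2\times2$ minors. In the grading by order, $J$ is the ideal of the Segre embedding of $X\times\PP^{n-1}$. The main algebraic result of \cite{ACS}, Theorem 5.3 there, says that $\ini(I)=J$ when $n=3$ and $C$ is smooth and not hyperelliptic. This equality can fail for other curves.

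\begin{example}\label{ex:running}
Consider the genus two curve $\mu^2=F(\lambda)$, with $\omega=(1,\lambda)\,d\lambda/\mu$. Let $\bar F$ be the binary sextic that homogenizes $F$. For $n=2$, formula \eqref{eq:def} leads to the hypersurface
\[
4\det(U_1\,U_2)^2\,=\,\bar F(U_1).
\]
Hence $\ini(I)=J^2$. For $n=3$, the ideal $I$ contains two quintics \cite[Theorem 3.7]{ACS} whose initial forms have order three. In that case $\ini(I)$ is neither $J$ nor $J^2$.
\end{example}

We remove all the hypotheses from \cite[Theorem 5.3]{ACS}. Call a one-dimensional irreducible component $X_\alpha$ of $X$ \emph{double} if its general point has more than one preimage under the canonical map. Such a component is a rational normal curve. Let $\psi_\alpha(\lambda)\in\CC[\lambda]^g$ parametrize it, with $\deg\psi_\alpha=\deg X_\alpha$, and let $Q_\alpha$ be the kernel of the homomorphism
\begin{equation}\label{eq:Q}
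P\to\CC[\lambda,x_1,\dots,x_n,\epsilon]/\langle\epsilon^2\rangle,\qquad
U_k\,\mapsto\,x_k\,\psi_\alpha(\lambda)+\epsilon\,y_k\,\psi_\alpha'(\lambda),
\end{equation}
where $y_k=\sum_{i=1}^{k-1}x_ix_{k-i}$. Our main result, Theorem \ref{thm:main}, states that
\[
\ini(I)\,=\,J\,\cap\bigcap_{X_\alpha\ \mathrm{double}}Q_\alpha
\qquad\text{for every reduced curve $C$ and every $n$.}
\]
Work following \cite{ACS} has treated the numerical recovery of curves \cite{ACE} and the Hirota varieties of degenerate curves \cite{AFMS,FM}. We know of no earlier extension of the theorem on initial ideals.

In Section \ref{sec2} we study $P/I$ through the filtration of jet differentials due to Green and Griffiths \cite{GG}. Functions on jet spaces of smooth curves were also investigated by Buium \cite{Bu}. For smooth non-hyperelliptic curves, this filtration and Max Noether's theorem suffice to handle all $n$, by the mechanism already present in \cite[Lemma 5.6]{ACS}. The remaining curves require two further ingredients. One is a constraint coming from the jet scheme of a double point (Proposition \ref{prop:upper}). The other, proved in Section \ref{sec3}, replaces Noether's theorem on curves for which that theorem fails.

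Section \ref{sec4} combines these to prove the main theorem, together with a formula for the Hilbert series of $\mathcal D_{C,n}$. In Section \ref{sec5} we list generators of $Q_\alpha$, using a theorem of Bai, Gorsky and Kivinen \cite{BGK}. We also compare the minimal generators of $I$ with those of $\ini(I)$. This explains the $17$ generators found by computer in \cite[Theorem 3.8]{ACS}. Section \ref{sec6} takes up the question on degenerating curves raised in \cite[\S6]{ACS}.

\section{Parametrization by Jets}\label{sec2}

Let $\tC$ be the normalization of $C$, with canonical sheaf $\tw$. For $p\in C$, we write $\Res_p$ for the sum of the residues at the points of $\tC$ over $p$. The stalk $\omega_{C,p}$ consists of the meromorphic differentials $a$ such that $\Res_p(\varphi a)=0$ for all $\varphi\in\OO_{C,p}$. We use Serre duality in the following form; see \cite[\S5.2]{Co}.
\begin{itemize}
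\item[(D)] Let rational functions $\varphi_p$ be given at finitely many points $p\in C$. There is a rational function $\varphi$, regular on the rest of $C$, with $\varphi-\varphi_p\in\OO_{C,p}$ at each given point, if and only if $\sum_p\Res_p(\varphi_pa)=0$ for all $a\in\Omega$.
\end{itemize}
Deleting the components on which all of $\Omega$ vanishes changes neither $\Omega$ nor $I$. We therefore assume that there are none, and we allow $C$ to be disconnected. Let $L$ be the line bundle on $\tC$ generated by $\Omega$ inside the meromorphic differentials. It defines the canonical map $\kappa:\tC\to X$. The coordinate ring of $X$ is $R=\bigoplus R_d$, where $R_d$ is spanned by the products of $d$ elements of $\Omega$.

\begin{lemma}\label{lem:bpf}
We have $\tw\subseteq L$, with equality over the smooth locus of $C$.
\end{lemma}

\begin{proof}
Suppose that every $a\in\Omega$ is holomorphic and zero at a point $\tilde p$ over $p$. Choose $\varphi_p$ with a simple pole at $\tilde p$ and zeros of high order at the other points over $p$. Then $\varphi_pa$ is holomorphic over $p$ for all $a\in\Omega$. So (D) provides a function $\varphi$ with a pole at $\tilde p$, and $\varphi\,\Omega\subseteq\Omega$. This is impossible, as one sees by taking $a$ of minimal order at $\tilde p$. The last assertion holds because elements of $\Omega$ are holomorphic at smooth points.
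\end{proof}

Let $S=\CC[x_1,\dots,x_n]$, where $x_k$ has degree $k$ and order one. Put $x(t)=\sum_{k=1}^nx_kt^k$, so that $y_k$ is the coefficient $[t^k]\,x(t)^2$. In a local coordinate $z$ at a smooth point, write $\omega=H(z)\,dz$ and $\gamma(t)=z+x(t)+O(t^{n+1})$. Then \eqref{eq:def} becomes the substitution
\begin{equation}\label{eq:Phi}
\Phi(U_k)\,=\,\sum_{j=1}^k\frac{H^{(j-1)}(z)}{j!}\,[t^k]\,x(t)^j\,=\,H(z)\,x_k+\tfrac12H'(z)\,y_k+\cdots.
\end{equation}
Thus $\Phi$ identifies $A=P/I$ with a ring of functions on jets.

Let $F^dA$ consist of the elements whose local expressions all lie in $\langle x_1,\dots,x_n\rangle^d$. A change of coordinate $\tilde z=\chi(z)$ gives $\tilde x_k=\chi'(z)x_k$ plus terms of higher order. Hence the order $d$ part $\sum c_m(z)x^m$ of $\varphi\in F^dA$ defines a \emph{symbol}
\[
\sigma_d(\varphi)\,=\,\sum c_m(z)\,dz^d\otimes x^m .
\]
This is a $d$-differential on the smooth locus, with values in $S_d$. Symbols are multiplicative, and the kernel of $\sigma_d$ is $F^{d+1}A$.

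For $a=\sum c_i\omega_i$, write $u_k(a)=\sum c_iu_{ki}$. If $G\in P_d$, then $\sigma_d\Phi(G)=\pi(G)$, where
\[
\pi:P\to\bigoplus_dR_d\otimes S_d,\qquad u_k(a)\mapsto a\otimes x_k .
\]
The map $\pi$ is onto, with kernel $J$. Indeed, $P$ modulo the $2\times2$ minors is $\bigoplus\mathrm{Sym}^d\Omega\otimes S_d$, and in this ring the polarizations of $h\in(I_X)_d$ span $h\otimes S_d$. By \eqref{eq:Phi}, a minor has the symbol
\begin{equation}\label{eq:minor}
\sigma_3\Phi\bigl(u_k(a)u_l(b)-u_l(a)u_k(b)\bigr)\,=\,\tfrac12\{a,b\}\otimes(x_ky_l-x_ly_k).
\end{equation}
Here $\{H_1dz,H_2dz\}=(H_1H_2'-H_2H_1')\,dz^3$ is the Wronskian, or Gaussian map \cite{Wa}. This leads us to the ideal
\[
\fa\,=\,\langle\,x_ky_l-x_ly_k\,:\,1\le k<l\le n\,\rangle\,\subset\,S,
\]
which is generated in order three. It is closely related to the double point. Introduce a variable $x_0$ of degree zero and order one, and set
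\[
\Lambda=S[x_0]/\langle x_0^2\rangle,\qquad \phi_k=2x_0x_k+y_k,\qquad T=\Lambda/\langle\phi_1,\dots,\phi_n\rangle .
\]
The relations of $T$ say that $w=x_0+x(t)$ has square zero modulo $t^{n+1}$. So $T$ is the coordinate ring of the scheme of $n$-jets of $\{z^2=0\}$.

\begin{lemma}\label{lem:T}
The map $S\to T$ has kernel $\fa$, and it is onto in all orders $d\ge2$.
\end{lemma}

\begin{proof}
Surjectivity follows from $x_0^2=0$ and $2x_0x_k=-y_k$. Comparing coefficients of $t^{k-1}$ in $w\,(w^2)'=2w'w^2$, we find
\begin{equation}\label{eq:mu}
k\,x_0\phi_k\,=\,\sum_{i=1}^{k-1}(3i-k)\,x_i\,\phi_{k-i}\qquad\text{in }\Lambda .
\end{equation}
Hence every element of $\langle\phi_1,\dots,\phi_n\rangle$ has the form $\sum c_k\phi_k$ with $c_k\in S$. It lies in $S$ exactly when $\sum c_kx_k=0$, that is, when $c$ is a combination of the Koszul relations on $x_1,\dots,x_n$. These give $x_k\phi_l-x_l\phi_k=x_ky_l-x_ly_k$.
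\end{proof}

The space $\Ad_d$ of \emph{adjoint forms} consists of the sections of $\tw\otimes L^{d-1}$ that vanish on every component contracted by $\kappa$. The next result restricts the symbols that arise by cancellation.

\begin{proposition}\label{prop:upper}
Suppose that all terms of $G\in P$ have order less than $d$, and that $\Phi(G)\in F^dA$. Then $\sigma_d\Phi(G)\in\Ad_d\otimes\fa_d$.
\end{proposition}

\begin{proof}
Fix $\tilde p\in\tC$ and choose $s\in\Omega$ that generates $L$ there. At nearby points other than $\tilde p$, use a coordinate with $dz=s$. The entries of $H=\omega/s$ lie in $\OO_{\tC,\tilde p}$. The derivation $d/s$ maps this ring into $\tw_{\tilde p}/s$, which is an ideal of it by Lemma \ref{lem:bpf}. So the entries of $H',H'',\dots$ lie in this ideal. Each term of order $d$ in $\Phi(G)$ comes from a product of fewer than $d$ factors \eqref{eq:Phi}, and hence involves at least one such entry. Thus the coefficients of the symbol are sections of $\tw\otimes L^{d-1}$ at $\tilde p$. On a contracted component $H$ is constant, so they vanish there.

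Now take a coordinate $z$ centered at any smooth point. Map $\CC\{z\}[x_1,\dots,x_n]$ to $T$ by $z\mapsto x_0$. If $h$ is a primitive of $H$, then $\Phi(U_k)=[t^k]\,h(z+x(t))$. Since $h(w)=h(0)+H(0)w$ in $T[t]/\langle t^{n+1}\rangle$, the image of $\Phi(U_k)$ is exactly $H(0)x_k$. Therefore the image of $\Phi(G)$ has no component in $T_d$. On the other hand, as $\Phi(G)\in F^dA$, that component is the image of the value of the symbol at $z=0$. By Lemma \ref{lem:T}, this value lies in $\fa_d$.
\end{proof}

\section{Adjoint Forms on Reduced Curves}\label{sec3}

We must now decide which adjoint forms lie in $R$. If $C$ is smooth and not hyperelliptic then all do, by Noether's theorem. That theorem is known for integral non-hyperelliptic curves \cite{GM}, and for $3$-connected curves with planar singularities that are not honestly hyperelliptic \cite{FT}. We need a statement about the smaller space $\Ad_d$, but on every reduced curve. We first describe the double components. For integral and for Gorenstein curves, compare \cite{KM} and \cite{Ca}.

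\begin{proposition}\label{prop:double}
Let $X_\alpha$ be a double component, and let $\tC_\alpha$ be the union of the components of $\tC$ that dominate it. Then $X_\alpha$ is a rational normal curve, say of degree $r=r_\alpha$. There are a rational function $f$ on $C$ and a differential $\theta\in\Omega$ with these properties:
\begin{enumerate}
\item[(i)] The function $f$ has degree two on $\tC_\alpha$, with two simple poles at smooth points of $C$. It is constant on each other component. The covering involution $\iota$ of $\tC_\alpha$ acts by $-1$ on $\Omega|_{\tC_\alpha}$.
\item[(ii)] The forms $\theta,f\theta,\dots,f^r\theta$ lie in $\Omega$, and they restrict to a basis of $\Omega|_{\tC_\alpha}$.
\item[(iii)] If $\theta$ is nonzero on a component where $f$ is the constant $c$, then $\theta$ has a pole at some point of $\tC_\alpha$ where $f=c$.
\end{enumerate}
\end{proposition}

\begin{proof}
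Take $p_1\ne p_2$ over a general point of $X_\alpha$. Evaluation at these smooth points gives proportional nonzero functionals on $\Omega$. By (D) there is a function $f$ with simple poles at $p_1,p_2$, regular on the rest of $C$. It has degree two on the union $Y\subset\tC$ of the components through $p_1$ and $p_2$, and it is constant on the others. For general $c$ and any $a\in\Omega$, the form $a/(f-c)$ is a section of $\omega_C$ except at the two points where $f=c$. The residue theorem gives $\iota^*a=-a$ on $Y$.

It follows that $\kappa|_Y$ factors through $f$. So $L|_Y\cong f^*\OO(r)$ for some $r\ge1$, and $\dim\Omega|_Y\le r+1$. A general $s\in\Omega$ vanishes on $r$ fibers $f^{-1}(c_i)$. Here the $c_i\in\CC$ are distinct, and each fiber consists of two smooth points of $C$. Put $\theta=s/\prod(f-c_i)$. For $0\le j\le r$, the function $f^j/\prod(f-c_i)$ is regular on $C$ apart from at most simple poles on these fibers. Hence $f^j\theta\in\Omega$. These forms restrict to a basis of $\Omega|_Y$, so $X_\alpha$ is a rational normal curve of degree $r$. On any other component some $(f-c)\theta$ vanishes, so that component maps into a hyperplane not containing $X_\alpha$. Thus $Y=\tC_\alpha$, and (i) and (ii) hold.

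Suppose that $\theta$ is holomorphic at all points of $\tC_\alpha$ over some $c\in\CC$. Replace $\theta$ by zero on the components where $f\equiv c$. The forms $f^j\theta$ are then holomorphic on every branch at every point of $f^{-1}(c)$, and they are unchanged near all other points. So they remain in $\Omega$. Doing this for all such $c$ achieves (iii).
\end{proof}

By (ii), we have $\omega=\psi_\alpha(f)\,\theta$ on $\tC_\alpha$, for a parametrization $\psi_\alpha$ of $X_\alpha$. For $d\ge3$ we define
\[
N_{\alpha,d}\,=\,\bigl\{\,h(f)\,\theta^{d-1}df\,:\,h\in\CC[\lambda],\ \deg h\le(d-1)r_\alpha-2\,\bigr\},
\qquad N_d\,=\,\bigoplus_\alpha N_{\alpha,d}.
\]
The forms in $N_{\alpha,d}$ vanish outside $\tC_\alpha$. The involution $\iota$ acts on them by $(-1)^{d-1}$, whereas it acts on $R_d|_{\tC_\alpha}$ by $(-1)^d$. Hence $R_d\cap N_d=0$.

\begin{theorem}\label{thm:adjoint}
For every reduced projective curve and all $d\ge3$, we have $\Ad_d\subseteq R_d\oplus N_d$.
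\end{theorem}

We prepare the proof with two lemmas. They adapt the classical self-association of hyperplane sections of canonical curves; see \cite{EP}. Call a component $\Gamma$ of $\tC$ \emph{simple} if $\kappa(\Gamma)$ is a curve which is not double.

Choose a general $s\in\Omega$. Its divisor $Z$, as a section of $L$, consists of distinct smooth points of $C$. Put $\Sigma=Z\cup\mathrm{Sing}(C)$. By Lemma \ref{lem:bpf}, $s$ generates $\omega_C$ outside $\Sigma$. The finite-dimensional space $M=\bigoplus_{p\in\Sigma}\omega_{C,p}/\OO_{C,p}\,s$ carries the symmetric bilinear form
\[
\langle a,b\rangle\,=\,\sum_{p\in\Sigma}\Res_p(a_pb_p/s).
\]
Let $\bar\Omega$ be the image of $\Omega$ in $M$. Applying (D) to $\varphi_p=a_p/s$, we see that $\bar\Omega^\perp=\bar\Omega$.

Call a subset $\beta\subseteq\Sigma$ \emph{balanced} if multiplication by its indicator function $1_\beta$ preserves $\bar\Omega$. Since $\bar\Omega^\perp=\bar\Omega$, this is equivalent to
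\begin{equation}\label{eq:balanced}
\sum_{p\in\beta}\Res_p(ab/s)=0\qquad\text{for all }a,b\in\Omega .
\end{equation}
The balanced subsets form a Boolean algebra. We call its atoms \emph{blocks}. By the residue theorem, each block lies on one connected component of $C$.

\begin{lemma}\label{lem:blocks}
Let $\zeta$ be a meromorphic differential with $\Res_p(\varphi\zeta)=\varphi(p)\rho_p$ for all $p\in C$ and $\varphi\in\OO_{C,p}$. Suppose that the constants $\rho_p$ vanish outside $\Sigma$ and sum to zero on each block. Then $s\zeta\in R_2$.
\end{lemma}

\begin{proof}
A differential $\eta$ defines a functional $\ell_\eta(c)=\sum_{p\in\Sigma}\Res_p(c_p\eta)$ on $\prod_{p\in\Sigma}\OO_{C,p}$. Suppose that $\ell_{ab/s}(c)=0$ for all $a,b\in\Omega$. Then $c\,\bar\Omega\subseteq\bar\Omega^\perp=\bar\Omega$. The projections of $M$ onto the generalized eigenspaces of $c$ are polynomials in $c$. Hence the level sets of $p\mapsto c_p(p)$ are balanced. This function is thus constant on blocks, and so $\ell_\zeta(c)=0$.

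It follows that $\ell_\zeta$ is a linear combination of the finitely many functionals $\ell_{\omega_i\omega_j/s}$. So $\ell_\zeta=\ell_{\xi/s}$ for some $\xi\in R_2$. This means that $\zeta-\xi/s\in\Omega$, and hence $s\zeta\in R_2$.
\end{proof}

\begin{lemma}\label{lem:monodromy}
No point of $Z$ forms a block by itself. If $\Gamma$ is simple, then $Z\cap\Gamma$ lies in one block.
\end{lemma}

\begin{proof}
If $p\in Z$ and $a(p)\ne0$, then $\Res_p(a^2/s)\ne0$. This gives the first claim.

As $s$ varies in a Zariski open subset of $\Omega$, the points of $Z$ can be labeled on a connected finite \'etale cover. The sums \eqref{eq:balanced} are regular functions on that cover. So a subset is balanced for general $s$ only if these functions vanish identically. Hence monodromy permutes the blocks.

We may assume that $\kappa(\Gamma)$ is not a line. We claim that every transposition of two points of $Z\cap\Gamma$, fixing the rest of $\Sigma$, occurs as a monodromy. This is the uniform position argument of \cite[\S III.1]{ACGH}. Since $\Gamma\to\kappa(\Gamma)$ is birational, monodromy is doubly transitive on $Z\cap\Gamma$, so it suffices to find one such transposition. A general tangent hyperplane of $\kappa(\Gamma)$ is simply tangent at exactly one point. By biduality, it is not tangent to any other component of $X$, and it avoids any given finite set. No other component of $\tC$ dominates $\kappa(\Gamma)$. The corresponding section of $L$ thus has one double zero, lying on $\Gamma$, and otherwise simple zeros. The local monodromy there is the required transposition.

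Let $p_1,p_2\in Z\cap\Gamma$. The block of $p_1$ contains a second point $p_3$. If $p_3\ne p_2$, then the transposition $(p_1\,p_2)$ fixes $p_3$ and hence preserves this block. In either case the block contains $p_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
It suffices to treat forms supported on one simple component or on one $\tC_\alpha$. Such forms are extended by zero to all of $\tC$. First let $\Gamma$ be simple. We show that $H^0(\Gamma,\tw\otimes L^{d-1})\subseteq R_d$ for all $d\ge2$.

Let $d=2$ and $\xi\in H^0(\Gamma,\tw\otimes L)$. The differential $\xi/s$ is holomorphic on $\tC$ apart from simple poles on $Z\cap\Gamma$, and its residues sum to zero. Lemmas \ref{lem:blocks} and \ref{lem:monodromy} give $\xi\in R_2$.

Let $d=3$. Fix $p\in Z\cap\Gamma$ and a second point $p'$ in its block. Glue these points to obtain the reduced curve $C^+$ whose functions are those satisfying $\varphi(p)=\varphi(p')$. The points lie on one connected component, so $H^0(\omega_{C^+})=\Omega\oplus\CC\zeta$. The form $\zeta$ has a simple pole at $p$. It satisfies the hypothesis of Lemma \ref{lem:blocks}, with $\rho_p=-\rho_{p'}$ and all other constants zero. Hence $s\zeta\in R_2$.

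The map $\kappa$ is a linear projection of the canonical map of $C^+$, defined generically on every component. So $\Gamma$ is also simple for $C^+$. The line bundle generated by $H^0(\omega_{C^+})$ contains $L(p)$. By the case $d=2$ for $C^+$, every $\xi\in H^0(\Gamma,\tw\otimes L(p))$ can be written as
\[
\xi\,=\,\eta+b\,\zeta+c\,\zeta^2\qquad\text{with }\eta\in R_2,\ b\in\Omega,\ c\in\CC .
\]
As $\xi$ has at most a simple pole at $p$, we have $c=0$. Thus $s\xi=s\eta+b\cdot s\zeta\in R_3$. Since $H^1(\Gamma,\tw\otimes L)=0$, the spaces $H^0(\Gamma,\tw\otimes L(p))$ for $p\in Z\cap\Gamma$ span $H^0(\Gamma,\tw\otimes L(Z))$. Multiplication by $s$ maps the latter space onto $H^0(\Gamma,\tw\otimes L^2)$. This settles $d=3$.

For $d\ge4$, choose $s'\in\Omega$ with no zero on $Z$. The pair $(s,s')$ gives an exact sequence on $\Gamma$,
\[
0\to\tw\otimes L^{d-3}\to(\tw\otimes L^{d-2})^{\oplus2}\to\tw\otimes L^{d-1}\to0 .
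\]
The first term has no $H^1$, so our claim follows by induction.

Finally, consider an adjoint form $\theta^{d-1}\eta$ on $\tC_\alpha$. By Proposition \ref{prop:double}(ii), $\theta$ generates $L$ where $f$ is finite, and it vanishes to order $r$ at the poles of $f$. So $\eta$ is a differential on $\tC_\alpha$ that is holomorphic where $f$ is finite, with poles of order at most $(d-1)r$ elsewhere. We may assume that $\iota^*\eta=\pm\eta$.

If $\iota^*\eta=\eta$, then $\eta$ is half the pullback of its trace. Hence $\eta=h(f)\,df$ for a polynomial $h$ of degree at most $(d-1)r-2$, and our form lies in $N_{\alpha,d}$. If $\iota^*\eta=-\eta$, then $\eta=h(f)\,\theta$. Here $h$ is a polynomial by Lemma \ref{lem:bpf}, of degree at most $dr$, and $h(c)=0$ whenever $\theta$ has a pole on $\tC_\alpha$ over $c$. The form $h(f)\,\theta^d$ on the whole curve lies in $R_d$ by (ii), and it vanishes outside $\tC_\alpha$ by (iii). So it equals the given adjoint form.
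\end{proof}

\section{The Initial Ideal for All Curves}\label{sec4}

We write $\HS$ for the Hilbert series with respect to degree, in a variable $q$. The ideal $Q_\alpha$ in \eqref{eq:Q} does not depend on the chosen parametrization. Indeed, replacing $\psi_\alpha(\lambda)$ by $c(\lambda)\psi_\alpha(\chi(\lambda))$ amounts to the substitution $\lambda\mapsto\chi$, $x_k\mapsto cx_k+\epsilon c'y_k$, $\epsilon\mapsto\epsilon\chi'/c$, which is invertible over $\CC(\lambda)$.

\begin{theorem}\label{thm:main}
Let $C$ be any reduced projective curve with $g\ge1$, and let $n\ge1$. Let $X_\alpha$ be the double components of its canonical model $X$, with degrees $r_\alpha$. Then
\begin{equation}\label{eq:main}
\ini(I)\,=\,\bigl(\mathrm{Pol}(I_X)+\wedge_2(U_1\cdots U_n)\bigr)\,\cap\,\bigcap_\alpha Q_\alpha .
\end{equation}
This ideal has no embedded primes. For $n\ge2$, each $Q_\alpha$ is primary of multiplicity two, so $\ini(I)=J$ if and only if $X$ has no double component. The Hilbert series of $\mathcal D_{C,n}$ is
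\begin{equation}\label{eq:hilbert}
\HS(P/I)=\sum_{d\ge0}\dim R_d\cdot\HS(S_d)+\sum_\alpha\sum_{d\ge3}\bigl((d-1)r_\alpha-1\bigr)\bigl(\HS(S_d)-\HS(T_d)\bigr).
\end{equation}
\end{theorem}

We illustrate the statement before proving it.

\begin{example}[Smooth curves]\label{ex:smooth}
If $C$ is not hyperelliptic, then $\ini(I)$ is the prime ideal $J$. For $n=3$ this is \cite[Theorem 5.3]{ACS}. If $C$ is hyperelliptic of genus $g\ge2$, then $X$ is one double component of degree $g-1$. So all hyperelliptic curves of genus $g$ have the same canonical initial ideal, in suitable coordinates. For $g\ge3$, their Hilbert series is smaller than the non-hyperelliptic one by
\[
\sum_{d\ge2}\bigl((d-1)(g-1)-1\bigr)\HS(T_d).
\]
A closed formula for the series $\HS(T_d)$ is given in \cite[Theorem 1.2]{BGK}. Modulo $q^{n+1}$ they equal the Rogers--Ramanujan terms $q^{d(d-1)}/\bigl((1-q)\cdots(1-q^d)\bigr)$; see \cite{BGK,BMS}.
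\end{example}

\begin{example}[Singular curves]\label{ex:singular}
Identify the points $0,1,\infty$ of $\PP^1$ so that the branches meet like three coordinate axes. This curve has genus two and is not Gorenstein. Its differentials $dz/z$ and $dz/(z-1)$ map it birationally onto $\PP^1$. So $\ini(I)$ is generated by the $2\times2$ minors, unlike in Example \ref{ex:running}.

Next let $C$ consist of two smooth genus two curves meeting in a node. Then $X$ is a pair of skew lines in $\PP^3$, both double, and $\ini(I)$ is the intersection of the two ideals $Q_\alpha$.
\end{example}

The proof rests on an exact description of the symbols. We set $N_d=0$ for $d\le2$, and we write $\fm$ for the ideal generated by the variables of $P$.

\begin{lemma}\label{lem:gr}
We have $\sigma_d(F^dA)=(R_d\otimes S_d)\oplus(N_d\otimes\fa_d)$. An element $\varphi\in F^dA$ lies in $\Phi(\fm^d)$ if and only if $\sigma_d(\varphi)\in R_d\otimes S_d$.
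\end{lemma}

\begin{proof}
Let $\Phi(G)\in F^dA$, and split $G=G_{<d}+G_d+G_{>d}$ by order. Then $\Phi(G_{<d})\in F^dA$ and $\sigma_d\Phi(G)=\pi(G_d)+\sigma_d\Phi(G_{<d})$. Since $\fa_d=0$ for $d\le2$, Proposition \ref{prop:upper} and Theorem \ref{thm:adjoint} give the inclusion $\subseteq$.

Conversely, $R_d\otimes S_d=\sigma_d\Phi(P_d)$. For each double component, the identity
\[
\{f^i\theta,f^j\theta\}\,=\,(j-i)\,f^{i+j-1}\theta^2\,df
\]
holds on all of $\tC$. By \eqref{eq:minor}, the symbols of the corresponding minors span $N_{\alpha,3}\otimes\fa_3$. Multiplying these minors by $d-3$ factors $u_k(f^i\theta)$, we obtain all of $N_{\alpha,d}\otimes\fa_d$ from polynomials of order $d-1$. This proves the first assertion.

It also shows that every symbol of order $e$ comes from an element of $\fm^{e-1}$. Given $\varphi\in F^{d+1}A$, homogeneous of degree $m$, we subtract such elements of degree $m$ for $e=d+1,d+2,\dots$ in turn. The process stops because $F^{m+1}A$ is zero in degree $m$. Hence $F^{d+1}A\subseteq\Phi(\fm^d)$. As $\sigma_d\Phi(\fm^d)=R_d\otimes S_d$, the second assertion follows.
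\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A form $G\in P_d$ lies in $\ini(I)$ if and only if $\Phi(G)\in\Phi(\fm^{d+1})$. By Lemma \ref{lem:gr}, this means that $\pi(G)=0$ and that $\sigma_{d+1}\Phi(G)$ has zero component in every $N_{\alpha,d+1}\otimes\fa_{d+1}$.

Assume that $\pi(G)=0$, that is, $G\in J$. Then \eqref{eq:Q} maps $G$ to $\epsilon\,\delta_\alpha(G)$ for some $\delta_\alpha(G)\in\CC[\lambda,x]$. On $\tC_\alpha$, use a coordinate with $dz=\theta$. We have $H=\psi_\alpha(f)$ and $H'=\psi_\alpha'(f)\,df/\theta$. Comparing \eqref{eq:Phi} with \eqref{eq:Q}, we find
\[
\sigma_{d+1}\Phi(G)\big|_{\tC_\alpha}\,=\,\tfrac12\,\delta_\alpha(G)(f,x)\;\theta^d\,df .
\]
The involution $\iota$ acts on this form by $(-1)^d$, and on $R_{d+1}|_{\tC_\alpha}$ by the opposite sign. So this form is the component of the symbol in $N_{\alpha,d+1}\otimes\fa_{d+1}$. It vanishes exactly when $G\in Q_\alpha$. Each $Q_\alpha$ is graded by order, as one sees by giving $\lambda$ order $0$ and $\epsilon$ order $-1$. This proves \eqref{eq:main}.

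The zero ideal in the target of \eqref{eq:Q} is primary. Hence $Q_\alpha$ is primary, and its radical is the ideal $J_\alpha$ of $X_\alpha\times\PP^{n-1}$. This is a minimal prime of the radical ideal $J$, so there are no embedded primes. The map $\delta_\alpha$ embeds $J_\alpha/Q_\alpha$ into $\CC[\lambda,x]$, which is torsion-free of rank one over $P/J_\alpha$. For $n\ge2$ the image is nonzero, since a minor maps to $x_1y_2-x_2y_1=x_1^3$. So the multiplicity is two.

Finally, \eqref{eq:hilbert} follows from Lemmas \ref{lem:gr} and \ref{lem:T}, because $\dim N_{\alpha,d}=(d-1)r_\alpha-1$.
\end{proof}

\section{Implicit Equations}\label{sec5}

Apart from linear forms, $Q_\alpha$ depends only on $n$ and $r=r_\alpha$. We may thus take $\psi=(1,\lambda,\dots,\lambda^r)$, with variables $u_{ki}$ for $1\le k\le n$ and $0\le i\le r$. Denote the kernel of \eqref{eq:Q} by $Q(r)$. It is the canonical initial ideal of every hyperelliptic curve of genus $r+1$.

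Let $e_1,\dots,e_n$ be the standard basis of $S^n$. Define an $S$-linear operator on $S^n$ by
\[
De_k=\frac1k\sum_{i=1}^{k-1}(3i-k)\,x_i\,e_{k-i},
\]
and consider the following vectors with quadratic entries:
\begin{equation}\label{eq:vectors}
D^2e_k\qquad\text{and}\qquad y_ke_l-y_le_k+2x_kDe_l-2x_lDe_k\qquad(1\le k,l\le n).
\end{equation}

\begin{theorem}\label{thm:generators}
The ideal $Q(r)$ is generated by the following polynomials:
\begin{enumerate}
\item[(a)] the quadrics $u_{ki}u_{l,j+2}-2u_{k,i+1}u_{l,j+1}+u_{k,i+2}u_{lj}$, for all $k,l$ and $0\le i,j\le r-2$;
\item[(b)] the $3\times3$ minors of $(U_1\cdots U_n)$ if $r\ge2$, and all products of two $2\times2$ minors if $r=1$;
\item[(c)] for each vector \eqref{eq:vectors}, written as $\sum c_{klm}x_lx_me_k$ with $c_{klm}=c_{kml}$, the cubics $\sum_{k,l,m}c_{klm}u_{ki}u_{lj}u_{mh}$, where $0\le i,j,h\le r$.
\end{enumerate}
\end{theorem}

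\begin{example}
For $n=2$ the vectors \eqref{eq:vectors} are zero. We obtain the equations, given by Eisenbud and Schreyer \cite[\S3]{ES}, of the K3 carpet \cite{GP} on the scroll $S(r,r)$. So this carpet is the projectivized tangent cone at the origin of the affine cone over a hyperelliptic Dubrovin surface.

For $n=3$, up to sign, the only nonzero vector \eqref{eq:vectors} is $(2x_2^2-x_1x_3,\,-2x_1x_2,\,x_1^2)$. In genus two it yields two independent cubics. In the coordinates $U,V,W$ of \cite{ACS}, these are
\[
2u_1^2w_2-2u_1u_2w_1+3u_2v_1^2-3u_1v_1v_2
\]
and its image under $1\leftrightarrow2$. They are the initial forms encountered in Example \ref{ex:running}.
\end{example}

\begin{lemma}\label{lem:K}
The vectors \eqref{eq:vectors} generate the module $K=\{c\in S^n:\sum c_kx_k=\sum c_ky_k=0\}$.
\end{lemma}

\begin{proof}
For $a,b\in\Lambda^n$, put $\phi(a)=\sum a_k\phi_k$ and $\nu(a,b)=\phi(a)b-\phi(b)a$. Then $K=S^n\cap\ker\phi$. By \cite[Theorem 2.2]{BGK}, the syzygies of $\phi_0=x_0^2,\phi_1,\dots,\phi_n$ over $S[x_0]$ are generated by the Koszul relations and the relations $\sum_{i=0}^k(k-3i)x_i\phi_{k-i}=0$ for $1\le k\le n$. Every element of $\ker\phi$ lifts to such a syzygy. Hence $\ker\phi$ is generated over $\Lambda$ by the vectors $\mu_k=x_0e_k-De_k$ and $\nu(e_k,e_l)$. The identity
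\[
x_0\,\nu(e_k,e_l)\,=\,\nu(De_k,e_l)-\phi_l\,\mu_k
\]
shows that it is generated over $S$ by the $\mu_k$, the $x_0\mu_k$ and the $\nu(e_k,e_l)$.

Consider the $S$-linear retraction $\Lambda^n\to S^n$ given by $a+x_0b\mapsto a+Db$. It preserves $\phi$ by \eqref{eq:mu}, so it maps $\ker\phi$ onto $K$. It sends $\mu_k$ to zero, $x_0\mu_k$ to $-D^2e_k$, and $\nu(e_k,e_l)$ to the second vector in \eqref{eq:vectors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Regard the $e_k$ as variables. The substitution $U_k\mapsto x_k\psi+\epsilon e_k\psi'$ sends $G$ to $\pi(G)+\epsilon\Delta(G)$, where $\pi(G)\in S[\lambda]$ and $\Delta(G)\in\CC[\lambda]\otimes S^n$. Let $Q^0\subseteq Q(r)$ be its kernel. We first show that $Q^0$ and the cubics (c) generate $Q(r)$.

Let $G\in Q(r)$ have order $d$. Then $\Delta(G)$ vanishes at $e=y$. It also vanishes at $e=x$, where it equals $\partial_\lambda\pi(G)$. So $\Delta(G)\in\CC[\lambda]\otimes K$. The coefficient of $\lambda^{dr}$ in $\pi(G)=0$ shows that $G$ contains no monomial in $u_{1r},\dots,u_{nr}$ alone. Hence $\Delta(G)$ has degree at most $dr-2$ in $\lambda$.

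Let $v=\sum c_{klm}x_lx_me_k$ be one of the vectors \eqref{eq:vectors}, and let $G_{ijh}$ be the associated cubic. As $\sum c_{klm}x_kx_lx_m=0$, we have $\pi(G_{ijh})=0$. Differentiating the same identity in the direction $e$ gives $v+2\sum c_{klm}x_kx_me_l=0$. Therefore
\[
\Delta(G_{ijh})\,=\,\Bigl(i-\frac{j+h}2\Bigr)\lambda^{i+j+h-1}\,v ,
\]
and in particular $G_{ijh}\in Q(r)$. Every integer from $1$ to $3r-1$ is a sum $i+j+h$ with $r\ge i\ge j\ge h\ge0$ and $i>h$. We thus obtain $\lambda^pv$ for all $0\le p\le3r-2$. Multiplying by monomials of order $d-3$ and using Lemma \ref{lem:K}, we find $G'$ in the ideal of the cubics (c) with $\Delta(G')=\Delta(G)$. (For $d\le2$ the lemma gives $\Delta(G)=0$, and we take $G'=0$.) So $G-G'\in Q^0$.

It remains to show that (a) and (b) generate $Q^0$. They lie in $Q^0$, by direct substitution. Both $Q^0$ and the ideal they generate are stable under $\mathrm{GL}_n$, acting on the index $k$. It therefore suffices to consider a highest weight vector $G\in Q^0$. If its weight has three or more parts, then $r\ge2$ and $G$ lies in the ideal of $3\times3$ minors \cite{DEP}. Otherwise $G$ involves only $U_1$ and $U_2$, say with orders $d_1$ and $d_2$.

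We now use the description of K3 carpets by the doubled diagonal \cite{ES}. Identify quadrics in $U_k$ with symmetric polynomials in $\lambda_1,\lambda_2$ of bidegree at most $(r,r)$. Those in (a) with $k=l$ span the multiples of $(\lambda_1-\lambda_2)^2$, that is, all symmetric ones vanishing on the diagonal. So they generate the ideal of the rational normal curve. Modulo these quadrics, $G$ is determined by the polynomial $\hat G=G(\psi(\lambda_1),\psi(\lambda_2))$, of bidegree at most $(d_1r,d_2r)$.

The condition $G\in Q^0$ says that $\hat G$ and its first derivatives vanish on the diagonal. So $\hat G$ is $(\lambda_1-\lambda_2)^2$ times a polynomial of bidegree at most $(d_1r-2,d_2r-2)$. For $r\ge2$, all such products are spanned by monomial multiples of the quadrics (a) with $(k,l)=(1,2)$. For $r=1$, they are spanned by monomial multiples of $\det(U_1\,U_2)^2$.
\end{proof}

Lifts of generators of $\ini(I)$ generate $I$, but perhaps not minimally. Among smooth curves, redundancy occurs only for plane quartics, and it is again governed by $T$.

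\begin{theorem}\label{thm:minimal}
If $C$ is smooth, connected, of genus $g\ge2$, and not a plane quartic, then $I$ and $\ini(I)$ have the same number of minimal generators in each degree. If $C$ is any reduced plane quartic, then the degrees of the minimal generators of $I$ are recorded by
\[
\HS(I/\fm I)\,=\,3\sum_{1\le k<l\le n}q^{k+l}\,+\,\HS(T_4).
\]
\end{theorem}

\begin{proof}
We have $\HS(I/\fm I)=\HS\bigl(\ini(I)/\ini(\fm I)\bigr)$ and $\fm\ini(I)\subseteq\ini(\fm I)$. In the first case, $\ini(I)$ is generated in two consecutive orders $e,e+1$, where $e=3$ for $g=2$ and $e=2$ otherwise. This follows from Theorem \ref{thm:generators} for hyperelliptic curves. For the others it follows from Petri's theorem that $I_X$ is generated by quadrics and cubics \cite[\S III.3]{ACGH}. The ideals $\fm\ini(I)$ and $\ini(\fm I)$ agree up to order $e+1$ because $I\subseteq\fm^e$. In higher orders both equal $\ini(I)$. This proves the first claim.

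Now let $C=\{h=0\}$ be a reduced plane quartic. Here $\ini(I)=J$ is generated in orders two and four. So $J/\ini(\fm I)$ consists of $J_2$ and a part of order four. We compute the latter modulo the $2\times2$ minors, where $J_4$ becomes $h\otimes S_4$. By Lemma \ref{lem:T}, it suffices to show that $\ini(\fm I)_4$ becomes $h\otimes\fa_4$.

Each minor $M_\beta$ lifts to an element $M_\beta-G_\beta+\cdots$ of $I$. Here $G_\beta$ has order three, and its class in $\mathrm{Sym}^3\Omega\otimes S_3=R_3\otimes S_3$ is the symbol \eqref{eq:minor}. Lifts of the generators of order four contribute only to $\fm I\cap\fm^5$. So, modulo minors, $\ini(\fm I)_4$ consists of the sums $\sum\ell_\beta G_\beta$, where $\ell_\beta\in P_1$ and $\sum\ell_\beta M_\beta=0$. These lie in $(\mathrm{Sym}^4\Omega\otimes\fa_4)\cap(h\otimes S_4)=h\otimes\fa_4$.

For the converse, take general affine coordinates $z_1,z_2$ and the basis $\omega=(z_1,z_2,1)\,dz_1/h_{z_2}$. Implicit differentiation and Euler's relation give $\{\omega_2,\omega_3\}=\partial_1h(\omega)$, and cyclically. Let $B:S_1\times S_1\to\fa_3$ be the alternating map with $B(x_k,x_l)=x_ky_l-x_ly_k$. For $v=\sum c_kx_k$, put $U_v=\sum c_kU_k$. Expanding $\det(U_v\,U_v\,U_{v'})=0$ along the first column gives a linear relation among minors. The associated sum is
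\[
\tfrac12\sum_i\omega_i\,\partial_ih\otimes vB(v,v')\,=\,2h\otimes vB(v,v').
\]
The elements $vB(v,v')$ span $\fa_4$. Indeed, modulo their span, $v_1B(v_2,v_3)$ is alternating in all three arguments. It is then one third of its cyclic sum, which is zero.
\end{proof}

\begin{example}
For $n=3$ we have $\fa=x_1\langle x_1^2,\,x_1x_2,\,2x_2^2-x_1x_3\rangle$. A basis of $T_4$ consists of $x_1^2x_3^2$, $x_1x_2x_3^2$, $x_1x_3^3$ and the five quartic monomials in $x_2,x_3$. Together with the nine minors, this gives $17$ minimal generators, of degrees
\[
3,3,3,4,4,4,5,5,5,8,8,9,9,10,10,11,12.
\]
This list was computed for generic quartics in the proof of \cite[Theorem 3.8]{ACS}. It holds for every reduced quartic.
\end{example}

\section{Flat Limits}\label{sec6}

Consider a flat projective family of connected reduced curves $C_\tau$ of arithmetic genus $g$ over a disc. Fix a frame of the direct image of the relative dualizing sheaf, so that all ideals $I(C_\tau)$ lie in the same ring $P$. We say that $\mathcal D_{C_0,n}$ is the \emph{flat limit} of the $\mathcal D_{C_\tau,n}$ if $I(C_\tau)$ converges to $I(C_0)$ in each degree. As everywhere in this paper, the Dubrovin variety of a singular curve is defined by the parametrization \eqref{eq:def}. The Hirota equations of a degenerate theta function can have further components \cite[Example 6.2]{ACS}.

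\begin{theorem}\label{thm:flat}
Suppose that $C_\tau$ is smooth and non-hyperelliptic of genus $g\ge3$ for $\tau\ne0$. Then $\mathcal D_{C_0,n}$ is the flat limit of the $\mathcal D_{C_\tau,n}$ if and only if the canonical model of $C_0$ satisfies
\[
\dim R_d\,=\,(2d-1)(g-1)\qquad\text{for all }d\ge2 .
\]
In particular, flatness does not depend on $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:hilbert} and Noether's theorem, the Hilbert series is constant for $\tau\ne0$. Every germ at a smooth point of $C_0$ deforms to nearby fibers. So, in each degree, every accumulation point of $I(C_\tau)$ in the Grassmannian is contained in $I(C_0)$. Flatness is therefore equivalent to equality of Hilbert series.

Put $p_d=(2d-1)(g-1)$, and let $R_d$ and $N_d$ refer to $C_0$. The space $R_d\oplus N_d$ is spanned by products of elements of $\Omega$ and Wronskians. These are limits of holomorphic $d$-differentials on $C_\tau$. Linear independence can be tested at finitely many smooth points, so it persists in nearby fibers. Hence $\dim R_d+\dim N_d\le p_d$ for $d\ge2$. By \eqref{eq:hilbert}, the Hilbert series of the general fiber exceeds that of the special fiber by
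\[
\sum_{d\ge2}\Bigl((p_d-\dim R_d-\dim N_d)\,\HS(S_d)\,+\,\dim N_d\cdot\HS(T_d)\Bigr).
\]
All coefficients are nonnegative, and $T_d\ne0$ because $x_n^d\notin\fa$. So the sum vanishes if and only if $\dim R_d=p_d$ and $N_d=0$ for all $d\ge2$. The first condition implies the second, by the inequality above.
\end{proof}

\begin{example}
The criterion holds for every reduced plane quartic and for every reduced complete intersection of a quadric and a cubic in $\PP^3$. This covers the line arrangements and the cuspidal quartic examined by computer in \cite[\S6]{ACS}. It fails when $C_0$ is hyperelliptic, and for the nodal curve in Example \ref{ex:singular}.

Within the hyperelliptic locus there is no such obstruction. Let $C_\tau$ be the double cover $\mu^2=F_\tau(\lambda)$, where $F_\tau$ is any family of nonzero binary forms of degree $2g+2$, with multiple roots allowed. In the basis $\lambda^i\,d\lambda/\mu$, Theorem \ref{thm:main} gives $\ini(I(C_\tau))=Q(g-1)$ for all $\tau$. Hence these Dubrovin varieties form a flat family for every $n$.
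\end{example}

\end{document}
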